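\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Zeros of Witten zeta-functions]{On the zeros of Witten zeta-functions
associated with simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M41; Secondary 11M26, 11P21, 17B20}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra of rank $r\geq2$, with $n$ positive
roots and Coxeter number $h$. We study the complex zeros of its Witten
zeta-function. First we prove a Riemann--von Mangoldt formula with main term
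$(n/2\pi)T\log T$. Next we establish mean square estimates, which show that all
but $O(T)$ of the zeros satisfy $1/n-\eps\leq\Re s\leq(r-1)/n+\eps$. For the
types $A_2$, $B_2$ and $G_2$ we obtain the Lindel\"of hypothesis in mean square
on the line $\Re s=1/h$, and almost all zeros cluster around this line. Then we
show that the analogue of the Riemann hypothesis is nevertheless false for every
$\g$: each substrip of $(r-1)/n<\Re s<r/n$ contains $\gg T$ zeros up to height
$T$. We end with an application to the number of irreducible representations of
bounded dimension.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec-1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $\N$ for the positive integers, $\R_+$ for the positive reals, and
$s=\sigma+it$ for a complex variable. The letter $p$ denotes a prime, and zeros
are counted with multiplicity. Implied constants may depend on the Lie algebra
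and on any parameter that has been fixed.

Let $\g$ be a complex simple Lie algebra of rank $r$, with positive roots
$\Delta_+$, simple roots $\alpha_1,\dots,\alpha_r$, fundamental weights
$\lambda_1,\dots,\lambda_r$ and Weyl group $W$. Put $n=|\Delta_+|$, so that the
Coxeter number is $h=2n/r$. With $\mathbf 1=(1,\dots,1)$, we set
\[
L_\alpha(x)=\langle\alpha^\vee,x_1\lambda_1+\dots+x_r\lambda_r\rangle,\quad
K=\prod_{\alpha\in\Delta_+}L_\alpha(\mathbf 1),\quad
D(x)=\frac1K\prod_{\alpha\in\Delta_+}L_\alpha(x).
\]
By Weyl's dimension formula, the zeta-function of Witten \cite{Wi} and Zagier
\cite{Za} is
\begin{equation}\label{1-1}
\zeta_W(s)=\zeta_W(s;\g)=\sum_{m\in\N^r}D(m)^{-s}=\sum_{l\geq1}\varrho(l)l^{-s},
\end{equation}
where $\varrho(l)$ is the number of irreducible representations of dimension
$l$. Its abscissa of convergence is $r/n=2/h$ (Larsen and Lubotzky \cite{LL}).
Type $A_1$ gives the Riemann zeta-function $\zeta(s)$.

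Witten's volume formula extends Euler's evaluation of $\zeta(2k)$ to
\eqref{1-1}, and it is natural to ask how much of the theory of $\zeta(s)$
extends as well. Komori, Matsumoto and Tsumura studied this question through the
multi-variable zeta-functions of root systems \cite{KMT2}. For type $G_2$ they
obtained explicit volume formulas, the possible singularities and functional
relations in \cite{KMT4}. The trivial zeros of $\zeta_W(s)$ were then treated by
Kurokawa and Ochiai \cite{KO}, Romik \cite{Ro} and Au \cite{Au1}, poles and
residues by Au \cite{Au2} and Matuzas \cite{Mat}, and the behaviour at $s=0$ by
Au and Onodera \cite{AO}.

Those results on $\zeta_W(s)$ concern points of the real axis. Away from it,
polynomial growth is known. Nakamura and Pa\'nkowski \cite{NP} showed that the
multi-variable functions have infinitely many zeros, but this does not give
zeros on the diagonal \eqref{1-1}. For $r\geq2$ we know of no earlier result on
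the number or the horizontal distribution of the complex zeros of $\zeta_W(s)$.

Our purpose is to supply this part of the theory. The role of the critical line
is played by $\sigma=1/h$. Section \ref{sec-2} collects lemmas. In Section
\ref{sec-3} we show that the number of non-trivial zeros $\beta+i\gamma$ with
$0<\gamma\leq T$ is
\[
N(T)=\frac{nT}{2\pi}\log\frac{T}{2\pi e}+\frac{T}{2\pi}\log\kappa+O(\log T),
\qquad \kappa=\max_{\substack{x\in\R_+^r\\ x_1+\dots+x_r=n}}D(x).
\]
In Section \ref{sec-4} we estimate mean squares, and deduce for $r\geq2$ that all
but $O(T)$ of these zeros satisfy $1/n-\eps\leq\beta\leq(r-1)/n+\eps$. For $A_2$,
$B_2$ and $G_2$ the strip shrinks to the critical line, and we prove
\begin{equation}\label{1-2}
\int_1^T\Bigl|\zeta_W\Bigl(\frac1h+it\Bigr)\Bigr|^2dt\ll Te^{c\sqrt{\log T}},
\qquad
\sum_{0<\gamma\leq T}\Bigl|\beta-\frac1h\Bigr|\ll T\sqrt{\log T}.
\end{equation}
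In Section \ref{sec-5} we show that the bound $O(T)$ is sharp. For every $\g$ of
rank at least two, $\zeta_W(s)$ takes every complex value, including $0$, at
$\gg T$ points up to height $T$ in each substrip of $(r-1)/n<\sigma<r/n$. Thus
the analogue of the Riemann hypothesis fails, and no half-plane $\sigma>2/h-\eps$
is free of zeros. In Section \ref{sec-6} we count irreducible representations of
bounded dimension, and answer a question of Bridges, Bringmann and Franke
\cite{BBF}.

For $r\geq3$ we do not prove that the zeros cluster around the critical line.
The first estimate in \eqref{1-2} would imply this. For the reducible type
$A_1^r$, that estimate is the moment bound
$\int_1^T|\zeta(\frac12+it)|^{2r}dt\ll Te^{c\sqrt{\log T}}$, which is far beyond
our method when $r\geq3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary lemmas}\label{sec-2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

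We quote one result and prove four others. The quoted one holds for the
Dirichlet series of any polynomial with non-negative coefficients which depends
on all its variables.

\begin{lemma}[Sargos \cite{Sa}, Essouabri \cite{Es}]\label{L-cont}
The function $\zeta_W(s)$ is meromorphic on $\C$ and its poles are real. In each
vertical strip of finite width we have $\zeta_W(s)\ll|t|^{C}$ for $|t|\geq1$,
with $C$ depending on the strip.
\end{lemma}

\begin{lemma}\label{L-root}
\textup{(i)} For every $g:\N\to[0,\infty)$,
\[
\sum_{m\in\N^r}\prod_{\alpha\in\Delta_+}g(L_\alpha(m))
\leq\Bigl(\sum_{l\geq1}g(l)^{h/2}\Bigr)^r .
\]
\textup{(ii)} We have $D(x)\gg(x_1\cdots x_r)^{h/2}$ on $\R_+^r$.

\noindent\textup{(iii)} If $r\geq2$, there is $d>h/2$ such that
$D(m)\gg(\max_jm_j)^d$ on $\N^r$.
\end{lemma}

\begin{proof}
For $w\in W$ let $B_w=\Delta_+\cap\{\pm w\alpha_1,\dots,\pm w\alpha_r\}$. The
forms $L_\alpha$ $(\alpha\in B_w)$ are linearly independent. The roots of a
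given length form one $W$-orbit, and their number is $h$ times the number of
simple roots of that length \cite[Ch.~VI, \S1, Prop.~33]{Bo}. Hence each
$\alpha\in\Delta_+$ lies in $B_w$ for exactly $2|W|/h$ elements $w$, and
\begin{equation}\label{2-1}
\prod_{\alpha\in\Delta_+}g(L_\alpha)
=\prod_{w\in W}\Bigl(\prod_{\alpha\in B_w}g(L_\alpha)^{h/2}\Bigr)^{1/|W|}.
\end{equation}
Since $m\mapsto(L_\alpha(m))_{\alpha\in B_w}$ is injective, H\"older's
inequality gives (i).

The coefficients of the $L_\alpha$ are non-negative integers. A non-zero term of
the determinant therefore gives $\prod_{\alpha\in B_w}L_\alpha(x)\geq x_1\cdots x_r$.
Now \eqref{2-1} with $g(x)=x$ gives (ii).

Let $d_j$ be the number of forms $L_\alpha$ which involve $x_j$, so that
$D(m)\gg m_j^{d_j}$. Every $B_w$ supplies at least one such form. If $r\geq2$
and $w$ is the reflection in $\alpha_j$, then $B_w$ supplies at least two,
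because $\alpha_j$ has a neighbour in the Dynkin diagram. Thus
$d_j\cdot2|W|/h>|W|$, which proves (iii).
\end{proof}

We call a smooth function $\phi:\R_+^r\to\R$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\phi(\lambda x)=\phi(x)+n\log\lambda$ for $\lambda>0$;
\item[(A2)] $1\leq x_j\partial_j\phi\leq n$ for each $j$;
\item[(A3)] the matrix $(-x_ix_j\partial_i\partial_j\phi)$ is uniformly positive
definite;
\item[(A4)] $x^\mu\partial^\mu\phi$ is bounded for each multi-index $\mu\neq0$.
\end{enumerate}
The function $\log D$ is admissible. Indeed, its matrix in (A3) is
$\sum_\alpha v_\alpha\,{}^tv_\alpha$ with
$v_\alpha=(x_j\partial_jL_\alpha/L_\alpha)_j$, and the simple roots contribute the
identity matrix. The other conditions are immediate.

\begin{lemma}\label{L-dual}
Let $\phi$ be admissible. For $y\in\R_+^r$ there is a unique $x(y)\in\R_+^r$ with
$\nabla\phi(x(y))=y$, and $1\leq y_jx_j(y)\leq n$. The Legendre transform
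\[
\phi^*(y)=\min_{x}\,(y\cdot x-\phi(x))=n-\phi(x(y))
\]
is admissible, and we have $\nabla\phi^*(y)=x(y)$ and $\phi^{**}=\phi$.
\end{lemma}

\begin{proof}
The function $y\cdot x-\phi(x)$ is strictly convex. By (A2) it decreases in $x_j$
for $x_j<1/y_j$ and increases for $x_j>n/y_j$. This gives the first assertion.
By (A1) we have $y\cdot x(y)=n$ and $x(\lambda y)=x(y)/\lambda$. Differentiation
gives $\nabla\phi^*(y)=x(y)$. Hence $\phi^*$ satisfies (A1) and (A2), and
$\phi^{**}=\phi$.

Replacing $\phi(x)$ by $\phi(c_1x_1,\dots,c_rx_r)$ preserves the constants in
(A3) and (A4), and replaces $\phi^*(y)$ by $\phi^*(y_1/c_1,\dots,y_r/c_r)$. So it
suffices to check these two conditions for $\phi^*$ at a point where
$x(y)=\mathbf1$. There $y\in[1,n]^r$, and both follow by differentiating the
identity $\nabla\phi(\nabla\phi^*(y))=y$ repeatedly.
\end{proof}

From now on $M=(M_1,\dots,M_r)$ denotes a vector with entries in
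$\{1,2,4,\dots\}$, and $V=M_1\cdots M_r$. Products and quotients of vectors are
taken coordinatewise, and $\phi_M(u)=\phi(Mu)$. Let $\psi$ be supported in
$[1/2,4]^r$ and range over a bounded subset of $C^\infty$. We consider
\begin{equation}\label{2-2}
S(t)=\sum_{m\in\N^r}\psi(m/M)e^{-it\phi(m)} .
\end{equation}
The next lemma is van der Corput's $B$-process. What matters is that it is
uniform in $M$, however unequal the $M_j$ may be.

\begin{lemma}\label{L-B}
Let $\phi$ be admissible and fix $B>0$. For $t\geq1$,
\begin{equation}\label{2-3}
S(t)=Vt^{-r/2}\Bigl(\frac t{2\pi}\Bigr)^{-int}
\sum_{k\in\N^r}e^{it\phi^*(k)}\sum_{0\leq j<J}t^{-j}
\Psi_j\Bigl(\frac{2\pi kM}{t}\Bigr)+O(Vt^{-B}).
\end{equation}
Here $J$ depends only on $B$ and $r$. The $\Psi_j$ are supported in $[1/4,2n]^r$
and are bounded in $C^\infty$, uniformly in $M$ and $\psi$. If
$\nabla\phi_M(u)=y$, then
\[
\Psi_0(y)=(2\pi)^{r/2}e^{\pi ir/4}\psi(u)\det(-\phi_M''(u))^{-1/2}.
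\]
\end{lemma}

\begin{proof}
By Poisson summation,
\[
S(t)=V\sum_{k\in\mathbb Z^r}\int\psi(u)e^{it(y\cdot u-\phi_M(u))}du,
\qquad y=2\pi kM/t.
\]
On the support of $\psi$ we have $1/4\leq\partial_j\phi_M\leq2n$. If
$y\notin[1/8,4n]^r$, then $|y-\nabla\phi_M|\gg1+|y|$ there, and integration by
parts bounds the integral by $O((t(1+|y|))^{-B-r-1})$. The points $y$ are spaced
at least $2\pi/t$ apart, so these terms contribute $O(Vt^{-B})$.

There remain $O(t^r)$ terms. For them the critical point lies in
$[1/(4n),8n]^r$. On a fixed neighbourhood of this box, the phase is uniformly
convex and has bounded derivatives, by (A3) and (A4). Hence the stationary phase
expansion \cite[Theorem 7.7.5]{Ho} holds uniformly. Its coefficients are
differential operators applied to $\psi$ at the critical point. They are smooth
in $y$ with bounded derivatives, and vanish unless $y\in[1/4,2n]^r$. The critical
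value of $t(y\cdot u-\phi_M(u))$ is
$t\phi^*(2\pi k/t)=t\phi^*(k)-nt\log(t/2\pi)$.
\end{proof}

Fix a smooth $\omega\geq0$, supported in $[1/2,2]$, with
$\sum_{j\geq0}\omega(x/2^j)$ equal to $1$ for $x\geq1$ and at most $1$ for all $x$.
Put
\[
Z_M(s)=\sum_{m\in\N^r}D(m)^{-s}\prod_{j=1}^r\omega(m_j/M_j).
\]
For bounded $\sigma$ we have $Z_M(s)=D(M)^{-\sigma}S(t)$, where $S(t)$ is as in
\eqref{2-2} with $\phi=\log D$ and
$\psi(u)=(D(Mu)/D(M))^{-\sigma}\prod_j\omega(u_j)$.

\begin{lemma}\label{L-dec}
Fix $B>0$. For bounded $\sigma$ and $1\leq T\leq t\leq2T$,
\begin{equation}\label{2-4}
\zeta_W(s)=\sum_{M_1,\dots,M_r\leq nT}Z_M(s)+O(T^{-B}).
\end{equation}
\end{lemma}

\begin{proof}
Let $X=T^C$. For large $c$ we have
\[
\sum_mD(m)^{-s}e^{-D(m)/X}=\frac1{2\pi i}\int_{(c)}\zeta_W(s+z)\Gamma(z)X^zdz.
\]
Move the path to a line in $-1/2\leq\Re z\leq-1/4$ at distance $\gg1$ from the
poles. The poles of $\zeta_W(s+z)$ have $\Im z=-t$, where $\Gamma(z)$ is
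exponentially small. So by Lemma \ref{L-cont} the sum is $\zeta_W(s)+O(T^{-B})$
if $C$ is large.

Now insert the partition of unity. If all $M_j\leq nT$, we may replace
$e^{-D(m)/X}$ by $1$, again for large $C$. Otherwise we include $e^{-D(Mu)/X}$ in
$\psi$. This weight stays bounded in $C^\infty$ after multiplication by any fixed
power of $1+D(M)/X$. All terms of the sum in \eqref{2-3} vanish, since some
$2\pi M_j/t$ exceeds $2n$. These $M$ therefore contribute $O(X^{O(1)}T^{-B'})$ in
total, with $B'$ arbitrary.
\end{proof}

For $M$ in \eqref{2-4} we put $V^*=T^r/V$. Then $V^*\gg1$, and
\begin{equation}\label{2-5}
V^{n/r}\ll D(M)\ll VT^{n-r}=T^n/V^* .
\end{equation}
There are $O((j+1)^{r-1})$ such $M$ with $V\asymp2^j$, and likewise with
$V^*\asymp2^j$. Hence, uniformly in $T$,
\begin{equation}\label{2-6}
\sum_MV^{-\delta}\ll1,\qquad\sum_M(V^*)^{-\delta}\ll1
\qquad(\delta>0\text{ fixed}).
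\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The number of non-trivial zeros}\label{sec-3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To count zeros we need to know $\zeta_W(s)$ on a line far to the left. In this
section $\phi=\log D$. For $k\in\N^r$ put
\[
\kappa(k)=D(x(k))=e^{n-\phi^*(k)},\qquad b(k)=\det(-\phi''(x(k)))^{-1/2}.
\]
Since $x_j(k)\leq n/k_j$, both are $O((k_1\cdots k_r)^{-1})$. By (A2) for
$\phi^*$, the number $\kappa(k)$ decreases strictly in each $k_j$. We write
$\kappa=\kappa(\mathbf1)$ and $b=b(\mathbf1)$. By Lemma \ref{L-dual}, $\kappa$ is
the maximum of $D$ on the simplex $x_1+\dots+x_r=n$.

\begin{lemma}\label{L-left}
For $t\geq1$, uniformly for $\sigma$ in a compact subset of $(-\infty,-1]$,
\begin{equation}\label{3-1}
\zeta_W(s)=e^{i(nt+\pi r/4)}\Bigl(\frac t{2\pi}\Bigr)^{r/2-ns}
\Bigl\{\sum_{k\in\N^r}b(k)\kappa(k)^{-s}+O(t^{-1})\Bigr\}.
\end{equation}
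\end{lemma}

\begin{proof}
Take $T=t$ in \eqref{2-4} and apply \eqref{2-3}. For each $M$ there are $O(V^*)$
relevant $k$. By \eqref{2-5}, the terms with $j\geq1$ contribute
$O(t^{r/2-n\sigma-1}(V^*)^{\sigma})$ to $Z_M$, and we sum this by \eqref{2-6}.

In the terms with $j=0$ we have $Mu=(t/2\pi)x(k)$. Hence
$D(Mu)=(t/2\pi)^n\kappa(k)$ and $V\det(-\phi_M''(u))^{-1/2}=(t/2\pi)^rb(k)$.
Summing over $M$, we obtain the $k$th term of \eqref{3-1} multiplied by
$\sum_M\prod_j\omega(tx_j(k)/2\pi M_j)$. This factor lies in $[0,1]$, and equals
$1$ if all $k_j\leq t/2\pi$. Since
$b(k)\kappa(k)^{-\sigma}\ll(k_1\cdots k_r)^{-2}$, the other $k$ contribute
$O(t^{-1})$ inside the braces.
\end{proof}

Fix $A\geq1$ so large that
$\sum_{k\neq\mathbf1}b(k)\kappa(k)^A\leq\frac14b\kappa^A$. We call a zero
$\beta+i\gamma$ of $\zeta_W(s)$ \emph{non-trivial} if $\gamma\neq0$ and
$\beta\geq-A$. By \eqref{3-1}, enlarging $A$ adds only finitely many zeros. Let
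$N(T)$ be the number of non-trivial zeros with $0<\gamma\leq T$. All sums over
zeros below run over these, and $T\geq2$.

\begin{theorem}\label{T-count}
For every simple Lie algebra $\g$,
\begin{align}
N(T)&=\frac{nT}{2\pi}\log\frac T{2\pi e}+\frac T{2\pi}\log\kappa+O(\log T),
\label{3-2}\\
\sum\Bigl(\beta-\frac1h\Bigr)&=\frac T{2\pi}\log(b\kappa^{-1/h})+O(\log T).
\label{3-3}
\end{align}
\end{theorem}

\begin{proof}
Choose $A'$ with $\sum_{l\geq2}\varrho(l)l^{-A'}\leq1/2$, and consider the
rectangle $-A\leq\sigma\leq A'$, $t_0\leq t\leq T$, with $t_0$ large and fixed.
The argument of $\zeta_W$ varies by $O(1)$ on the right and bottom sides. On the
top side it varies by $O(\log T)$, by Lemma \ref{L-cont} and
\cite[\S9.4]{Ti}. On the left side, \eqref{3-1} shows that it equals
$nt-nt\log(t/2\pi)-t\log\kappa+O(1)$. This gives \eqref{3-2}.

Littlewood's lemma \cite[\S9.9]{Ti} gives, for fixed $\sigma\geq-A$,
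\begin{equation}\label{3-4}
2\pi\sum_{\beta>\sigma}(\beta-\sigma)
=\int_1^T\log|\zeta_W(\sigma+it)|\,dt+O(\log T).
\end{equation}
On $\sigma=-A$, divide the series in \eqref{3-1} by its first term. The logarithm
of the quotient is an absolutely convergent exponential series whose frequencies
stay away from $0$, so its integral is $O(1)$. Thus
\[
2\pi\sum(\beta+A)=\Bigl(\frac r2+nA\Bigr)T\log\frac T{2\pi e}
+T\log(b\kappa^A)+O(\log T).
\]
Subtracting $2\pi(A+1/h)N(T)$ and using $n/h=r/2$, we obtain \eqref{3-3}.
\end{proof}

Combining \eqref{3-2}, \eqref{3-3} and \eqref{3-4}, we also have, for fixed
$\sigma\geq-A$,
\begin{equation}\label{3-5}
2\pi\sum_{\beta<\sigma}(\sigma-\beta)=\int_1^T\log|\zeta_W(\sigma+it)|\,dt
-\Bigl(\frac r2-n\sigma\Bigr)T\log T+O(T).
\end{equation}

\begin{example}
For $A_1$ we have $\kappa=b=1$, and \eqref{3-2} is the classical formula. For
$A_2$, $B_2$ and $G_2$ the constant $\kappa$ is respectively
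\[
\frac{27}8,\qquad\frac{256}{9\sqrt3},\qquad
\frac{2916}{25}(1+\sqrt5)\sqrt{3+6/\sqrt5}.
\]
For $A_2$ we have $b=\kappa^{1/2}$, so that
$\sum(\beta-\frac13)=\frac T{4\pi}\log\frac32+O(\log T)$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mean squares and the horizontal distribution of zeros}\label{sec-4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By \eqref{3-3}, the real parts of the zeros have mean $1/h$. We now ask how they
are spread around this value. In the rest of the paper we assume $r\geq2$.

\begin{theorem}\label{T-mean}
For fixed $\sigma$, put $I(\sigma,T)=\int_1^T|\zeta_W(\sigma+it)|^2dt$. As
$T\to\infty$, the following hold.
\begin{enumerate}
\item[(i)] If $\sigma>(r-1)/n$, then
$I(\sigma,T)\sim T\sum_l\varrho(l)^2l^{-2\sigma}$, and the series converges.
\item[(ii)] If $\sigma=(r-1)/n$, then $I(\sigma,T)\ll T\exp(c\sqrt{\log T})$ for
some $c=c(\g)$.
\item[(iii)] If $0\leq\sigma<1/n$, then $I(\sigma,T)\asymp T^{1+r-2n\sigma}$. The
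lower bound holds for every $\sigma\geq0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T-zeros}
For each $\eps>0$, all but $O(T)$ of the zeros counted by $N(T)$ satisfy
$1/n-\eps\leq\beta\leq(r-1)/n+\eps$. If $\g$ is of type $A_2$, $B_2$ or $G_2$,
then
\[
\sum\Bigl|\beta-\frac1h\Bigr|\ll T\sqrt{\log T}.
\]
Hence in these types, whenever $\Lambda(T)\to\infty$, all but $o(N(T))$ of the
zeros lie within $\Lambda(T)/\sqrt{\log T}$ of the line $\sigma=1/h$.
\end{theorem}

The proofs rest on counting pairs of representations of nearly equal dimension.
Let $\mathfrak B(M)=\{m\in\N^r\mid M_j\leq m_j<2M_j\}$ and
\[
\cN_\phi(M,T)=\#\{(m,m')\in\mathfrak B(M)^2\mid|\phi(m)-\phi(m')|\leq1/T\}.
\]
We bound this by passing repeatedly between $\phi$ and $\phi^*$. This idea is
taken from Huang's work \cite{Hu} on rational points near hypersurfaces; see
also Robert and Sargos \cite{RS}. Because of the walls of the Weyl chamber we
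need a bound uniform in the shape of the box, so we give a complete argument.

Write $\|f\|_T^2=T^{-1}\int_T^{2T}|f(t)|^2dt$. If the functions $a_m(t)$ satisfy
$a_m^{(j)}\ll T^{-j}$ on $[T/2,3T]$ for $j=0,1,2$, then
\begin{equation}\label{4-1}
\Bigl\|\sum_{m\in\mathfrak B(M)}a_m(t)e^{\pm it\phi(m)}\Bigr\|_T^2\ll\cN_\phi(M,T).
\end{equation}
To see this, majorize the interval by a smooth weight and integrate by parts
twice. This gives the bound $\sum_{m,m'}(1+T|\phi(m)-\phi(m')|)^{-2}$. If $n_j$ is
the number of $m$ with $j\leq T\phi(m)<j+1$, the last sum is
$\ll\sum_jn_j^2\leq\cN_\phi(M,T)$ by the Cauchy--Schwarz inequality.

Applying \eqref{4-1} to the right-hand side of \eqref{2-3}, we obtain for
$T\geq1$ and any fixed $B$
\begin{equation}\label{4-2}
\|S\|_T^2\ll V^2T^{-r}\sum_{M^*}\cN_{\phi^*}(M^*,T)+V^2T^{-B}.
\end{equation}
Here $M^*$ runs over $O(1)$ dyadic vectors, possibly none, with
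$M_j^*\asymp T/M_j$.

\begin{lemma}\label{L-pair}
Let $\phi$ be admissible. There is $c>0$ such that, with
$E(x)=\exp(c\sqrt{\log(2+x)})$,
\[
\cN_\phi(M,T)\leq E(V)\bigl(V^2/T+V^{2-2/r}\bigr)
\]
for all $M$ and all $T\geq1$.
\end{lemma}

\begin{proof}
Let $1-2/r<u\leq1$ and $C\geq1$. Suppose that
\begin{equation}\label{4-3}
\cN(M,T)\leq C(V^2/T+V^{1+u})
\end{equation}
holds for both $\phi$ and $\phi^*$, for all $M$ and $T\geq1$. This is trivial for
$u=C=1$. We claim that \eqref{4-3} then holds with $u$ and $C$ replaced by
\[
u'=\frac{(r-1)u}{1+ru}\quad\text{and}\quad C_0C,
\]
where $C_0$ depends only on $\phi$. Note that $v=u-(1-2/r)$ and $v'=u'-(1-2/r)$
satisfy
\begin{equation}\label{4-4}
1/v'=(r-1)/v+r .
\end{equation}

Fix $\psi\geq0$ with $\psi\geq1$ on $[1,2]^r$. The positivity of the Fej\'er
kernel gives $\cN_\phi(M,T)\ll T^{-1}\int_0^T|S(t)|^2dt$. Split the range $t\geq1$
into intervals $[U,2U]$ with $U=1,2,4,\dots$, and use \eqref{4-2} and then
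\eqref{4-3} for $\phi^*$. With implied constants independent of $u$ and $C$, we
find
\begin{align*}
\cN_\phi(M,T)&\ll\frac{V^2}T+C\sum_{U\leq T}\frac UT\cdot\frac{V^2}{U^r}
\Bigl\{\frac1U\Bigl(\frac{U^r}V\Bigr)^2+\Bigl(\frac{U^r}V\Bigr)^{1+u}\Bigr\}\\
&\ll C\bigl(V^2/T+T^{r-1}+V^{1-u}T^{ru}\bigr).
\end{align*}
Put $T_0=V^{(1+u)/(1+ru)}=V^{1-u'}$. Since $v'>0$, we have $T_0\leq V^{2/r}$. So
for $T\leq T_0$ the last two terms are at most $V^2/T$. For $T>T_0$ we use
\[
\cN_\phi(M,T)\leq\cN_\phi(M,T_0)\ll CV^{1+u'}.
\]
As $\phi^{**}=\phi$, the same argument applies to $\phi^*$. This proves the claim.

By \eqref{4-4}, after $j$ steps we have \eqref{4-3} with $v\leq1/(2j)$ and
$C=C_0^j$. We take $j=\lceil\sqrt{\log(2+V)}\,\rceil$.
\end{proof}

Now let $\sigma\geq0$ be bounded, let $M$ occur in \eqref{2-4}, and put
$V_0=\min(V,V^*)$. We assert that
\begin{equation}\label{4-5}
\|Z_M(\sigma+it)\|_T\ll E(V_0)\,V^{1/2-n\sigma/r}\,V_0^{1/2-1/r}.
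\end{equation}
Indeed $V_0\leq T^{r/2}$, so $V_0^2/T\leq V_0^{2-2/r}$. If $V_0=V$, we apply
\eqref{4-1} and Lemma \ref{L-pair} to the $O(1)$ boxes which cover the range of
summation in \eqref{2-2}. If $V_0=V^*$, we apply \eqref{4-2} and Lemma
\ref{L-pair} for $\phi^*$. In both cases $\|S\|_T^2\ll E(V_0)VV_0^{1-2/r}$, and
\eqref{2-5} gives \eqref{4-5}.

\begin{proof}[Proof of Theorem \ref{T-mean}]
Using $V_0\leq V$ in \eqref{4-5}, we get
$\|Z_M\|_T\ll E(V)V^{(r-1-n\sigma)/r}$. There are $O(\log^r2T)$ vectors $M$ in
\eqref{2-4}, so (ii) follows.

Let $Q_X(s)=\sum_{V\leq X}Z_M(s)$. This is a Dirichlet polynomial, and its
coefficients $\varrho_X(l)\geq0$ increase to $\varrho(l)$ as $X\to\infty$. For
$\sigma$ in a compact subset of $((r-1)/n,\infty)$, the same bound and
\eqref{2-6} give $\delta>0$ such that
\begin{equation}\label{4-6}
\|Q_X\|_T\ll1,\qquad\|\zeta_W-Q_X\|_T\ll X^{-\delta}\qquad(T\geq X).
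\end{equation}
Since $\|Q_X\|_T^2\to\sum_l\varrho_X(l)^2l^{-2\sigma}$ as $T\to\infty$, we obtain
(i).

Using instead $V_0\leq V^*$, we get
$\|Z_M\|_T\ll T^{r/2-n\sigma}E(V^*)(V^*)^{(n\sigma-1)/r}$. With \eqref{2-6} this
gives the upper bound in (iii). The lower bound follows from the concavity
inequality
\begin{equation}\label{4-7}
\int_1^T\log|\zeta_W(\sigma+it)|\,dt\leq\frac{T-1}2\log\frac{I(\sigma,T)}{T-1},
\end{equation}
because the left-hand side of \eqref{3-5} is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-zeros}]
Insert Theorem \ref{T-mean} in \eqref{4-7}. By \eqref{3-4} we have
$\sum_{\beta>\sigma}(\beta-\sigma)\ll T$ for $\sigma>(r-1)/n$. By \eqref{3-5} we
have $\sum_{\beta<\sigma}(\sigma-\beta)\ll T$ for $0\leq\sigma<1/n$. These imply
the first assertion. If $r=2$, then $1/h=(r-1)/n$, and the second assertion
follows from \eqref{3-4}, \eqref{3-5} and Theorem \ref{T-mean}\,(ii) at
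$\sigma=1/h$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zeros off the critical line}\label{sec-5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that the exceptional zeros allowed by Theorem \ref{T-zeros} do exist.

\begin{theorem}\label{T-off}
Let $r\geq2$, $a\in\C$ and $(r-1)/n<\sigma_1<\sigma_2<r/n$. For all large $T$, the
number of solutions of $\zeta_W(s)=a$ with $\sigma_1<\sigma<\sigma_2$ and
$0<t\leq T$ is $\asymp T$.
\end{theorem}

In rank two this covers every substrip of $1/h<\sigma<2/h$. For $r=1$ and $a=0$
the statement is false, by the theorem of Bohr and Landau. In our proof the
difference comes from the strict inequality $d>h/2$ in Lemma
\ref{L-root}\,(iii), which says that dimensions have only small prime factors.

Write $\zeta_W(s)-a=\sum_lc(l)l^{-s}$, and let $l_0$ be the least $l$ with
$c(l)\neq0$. Let $\cS(Y)$ be the set of positive integers with no prime factor
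above $Y$. For a sequence $z=(z_p)$, let $z(l)$ be the completely multiplicative
function with $z(p)=z_p$. If $K\in\cS(Y)$, $|u_p|<1$ for $p\leq Y$, and
$u(K)\neq0$, then Lemma \ref{L-root}\,(i) gives
\begin{equation}\label{5-1}
\sum_{l\in\cS(Y)}\varrho(l)|u(l)|\leq|u(K)|^{-1}\prod_{p\leq Y}(1-|u_p|^{h/2})^{-r}.
\end{equation}
In particular, for every $Y$ the series
\[
f_Y(u)=\sum_{l\in\cS(Y)}c(l)u(l)
\]
is holomorphic in the open unit polydisc.

\begin{lemma}\label{L-poly}
Let $0<\sigma_0<2/h$ and $y\in\N$. Then for some integer $Y\geq y$ the function
$f_Y$ has a zero $u$ with
\begin{equation}\label{5-2}
|u_p|=p^{-\sigma_0}\quad(p\leq y),\qquad|u_p|\leq p^{-\sigma_0}\quad(y<p\leq Y).
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. We may enlarge $y$ so that $K\in\cS(y)$. Let
$\theta=(u_p)_{p\leq y}$ lie on the torus in \eqref{5-2}. All estimates will be
uniform in $\theta$ and $Y$. By compactness, $|f_y(\theta)|\asymp1$. Put
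$\delta=\frac12\min(\sigma_0,2/h-\sigma_0)$. Since $d>h/2$, we can fix
$0<\eps<\delta$ with
\begin{equation}\label{5-3}
2\eta:=d(\delta-\eps)-(\delta+\eps)h/2>0 .
\end{equation}

For $\sigma\geq2/h-\delta$ and $|\xi|\leq2^\eps$ we have
$|\xi p^{-s}|\leq p^{\eps-\sigma}\leq p^{-\sigma_0}$. So we may define
\[
\ell_Y(s,\xi)=\log\frac{f_Y\bigl(\theta,(\xi p^{-s})_{y<p\leq Y}\bigr)}{f_y(\theta)},
\qquad\ell_Y(s,0)=0,
\]
and this is holomorphic in $s$ and $\xi$. Its real part is bounded above by means
of \eqref{5-1}. The Borel--Carath\'eodory theorem in $\xi$ then gives
\begin{equation}\label{5-4}
\ell_Y(s,\xi)\ll1+\sum_{p\leq Y}p^{-(\sigma-\eps)h/2}\ll Y^{(\delta+\eps)h/2}
\qquad(|\xi|\leq1).
\end{equation}

Now let $\sigma=2/h+\delta$, $|\xi|\leq1$ and $u_p=\xi p^{-s}$ for $p>y$. The sum
in \eqref{5-4} is then bounded, so $|f_Y(u)|\gg1$. If $D(m)$ has a prime factor
above $Y$, then some $L_\alpha(m)$ exceeds $Y$, and $D(m)\gg Y^d$ by Lemma
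\ref{L-root}\,(iii). Hence
\[
f_{2Y}(u)-f_Y(u)\ll Y^{-d(\delta-\eps)}
\sum_{l\in\cS(2Y)}\varrho(l)|u(l)|\,l^{\delta-\eps}\ll Y^{-d(\delta-\eps)}.
\]
In the last step we applied \eqref{5-1} to the numbers $|u_p|p^{\delta-\eps}$.
These are less than $1$ for $p\leq y$, and at most $p^{-2/h-\eps}$ for $p>y$. By
continuity from $\xi=0$, it follows that for large $Y$
\begin{equation}\label{5-5}
\ell_{2Y}(s,1)-\ell_Y(s,1)\ll Y^{-d(\delta-\eps)}\qquad(\sigma=2/h+\delta).
\end{equation}

We apply the three lines theorem in the strip $|\sigma-2/h|\leq\delta$. By
\eqref{5-3}, \eqref{5-4} and \eqref{5-5},
\[
\ell_{2Y}(2/h,1)-\ell_Y(2/h,1)\ll Y^{-\eta}.
\]
So $f_Y(\theta,(p^{-2/h})_{y<p\leq Y})$ stays bounded as $Y=2^jy\to\infty$.
Averaging over $\theta$, we see that $\sum\varrho(l)l^{-2/h}$ converges when
restricted to $l$ prime to $q=\prod_{p\leq y}p$. But if
$m\equiv\mathbf1\pmod{Kq}$, then $D(m)\equiv1\pmod q$, and
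$D(m)^{-2/h}\gg|m|^{-r}$. The sum over these $m$ diverges, which is a
contradiction.
\end{proof}

Next we pass to a random model, in the manner of Bagchi \cite{Ba}. Let the
$\chi_p$ be independent and uniformly distributed on the unit circle. The
$\chi(l)$ are orthonormal, and $\sum|c(l)|^2l^{-2\sigma_1}<\infty$ by Theorem
\ref{T-mean}\,(i). By the Rademacher--Menshov theorem,
\[
F(s)=\sum_{l\geq1}c(l)\chi(l)l^{-s}
\]
almost surely converges and is holomorphic in $\sigma>\sigma_1$. For a compact
subset $\mathcal K$ of this half-plane and any coefficients $e_l$, Cauchy's
formula gives
\begin{equation}\label{5-6}
\mathbb E\max_{\mathcal K}\Bigl|\sum_le_l\chi(l)l^{-s}\Bigr|^2
\ll\sum_l|e_l|^2l^{-2\sigma_1}.
\end{equation}
Let $\Sigma$ be the strip $\sigma_1<\sigma<\sigma_2$. The winding numbers in the
next proof are modelled on the order of a component of the complement of an
amoeba \cite{FPT}.

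\begin{lemma}\label{L-rand}
With positive probability, $F(s)$ has a zero in $\Sigma$.
\end{lemma}

\begin{proof}
Suppose not, and fix $\sigma_0\in(\sigma_1,\sigma_2)$. For an integer $Y\geq l_0$
and $l\in\cS(Y)$, put $G^Y_l(s)=\sum_{l'}c(ll')\chi(l')l'^{-s}$, where $l'$ runs
over the integers with no prime factor up to $Y$. We have $c(l)\ll l^{\sigma_1}$,
and by \eqref{5-6}
\begin{equation}\label{5-7}
\mathbb E\max_{\mathcal K}|G_l^Y(s)-c(l)|^2
\ll l^{2\sigma_1}\sum_{j>Y}|c(j)|^2j^{-2\sigma_1}.
\end{equation}
Hence, almost surely,
\[
F_Y(s;z)=\sum_{l\in\cS(Y)}z(l)l^{-s}G^Y_l(s)
\]
converges locally uniformly for $\sigma>\sigma_1$, and uniformly for
$z=(z_p)_{p\leq Y}$ in the closed unit polydisc. It is $F(s)$ with $\chi_p$
replaced by $z_p$ for $p\leq Y$. If $z(l_0)\neq0$, it does not vanish identically
in $s$, being for $\sigma>2/h$ an absolutely convergent Dirichlet series with a
non-zero coefficient.

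By Fubini's theorem, almost surely $F_Y(\,\cdot\,;z)$ has no zero in $\Sigma$ for
almost all $z$ on the unit torus. By Hurwitz's theorem, the same then holds for
all $z$ on the torus.

For $p\leq Y$, let $\nu_p$ be the number of zeros of $z_p\mapsto F_Y(s;z)$ in the
unit disc, where $s\in\Sigma$ and the other coordinates have modulus $1$. As a
winding number, it does not depend on $s$ or on those coordinates. Taking them to
be the corresponding coordinates of $\chi$, we see that it does not depend on $Y$
either. But $F_Y$ involves $\chi$ only at primes above $Y$. So by Kolmogorov's
zero-one law, $\nu_p$ is almost surely constant.

Write $F(\sigma_0)=\sum_{j\geq0}\chi_p^jH_j$, where the $H_j$ do not involve
$\chi_p$. Then $\mathbb E|H_j|^2\ll p^{-2j(\sigma_0-\sigma_1)}$, so
$\sum_{j\geq1}|H_j|\to0$ in probability as $p\to\infty$. Also $F(\sigma_0)\neq0$
almost surely. Thus for large $p$ we have $|F(\sigma_0)|>2\sum_{j\geq1}|H_j|$ with
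positive probability, and this forces $\nu_p=0$. Choose an integer $y\geq l_0$
such that $\nu_p=0$ for all $p>y$.

We now let the coordinates $z_p$ with $y<p\leq Y$ enter the disc one at a time.
At each step the winding number in the next coordinate is defined on a connected
set of parameters, so it equals $\nu_p=0$. Therefore, almost surely,
$F_Y(s;z)\neq0$ whenever
\[
s\in\Sigma,\qquad|z_p|=1\quad(p\leq y),\qquad|z_p|\leq1\quad(y<p\leq Y).
\]

Fix $Y\geq y$ and such a $z$. For $Y'>Y$, extend $z$ by $z_p=0$ for $Y<p\leq Y'$.
By \eqref{5-7}, along a sequence $Y'\to\infty$ the functions $F_{Y'}(s;z)$ almost
surely converge to $\sum_{l\in\cS(Y)}c(l)z(l)l^{-s}$, uniformly near $\sigma_0$.
The limit is not identically zero, so by Hurwitz's theorem it does not vanish at
$\sigma_0$. This contradicts Lemma \ref{L-poly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-off}]
For a closed disc $\mathcal K\subset\Sigma$, let $\mathcal U\subset C(\mathcal K)$
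be the open set of functions which do not vanish on $\partial\mathcal K$ and have
non-zero winding number there. By Lemma \ref{L-rand}, we have
$\mathbb P(F\in\mathcal U)>0$ for some $\mathcal K$ with rational centre and
radius.

Let $\tau$ be uniformly distributed on $[T,2T]$, and let $T\to\infty$. By the
Kronecker--Weyl theorem, $Q_X(s+i\tau)$ converges in distribution in
$C(\mathcal K)$ to $\sum\varrho_X(l)\chi(l)l^{-s}$. By \eqref{5-6}, the latter
tends to $F+a$ in mean square as $X\to\infty$. By \eqref{4-6} and Cauchy's formula,
\[
\limsup_{T\to\infty}\ \mathbb E\max_{\mathcal K}
|\zeta_W(s+i\tau)-Q_X(s+i\tau)|^2\ll X^{-2\delta}.
\]
Hence $\zeta_W(s+i\tau)-a$ converges in distribution to $F$. So it lies in
$\mathcal U$, and has a zero in $\mathcal K$, for a set of $\tau\in[T,2T]$ of
measure $\gg T$. Each solution of $\zeta_W(s)=a$ accounts for a set of $\tau$ of
bounded measure. This gives the lower bound.

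For the upper bound, apply Littlewood's lemma to
$c(l_0)^{-1}l_0^s(\zeta_W(s)-a)$ on a line strictly between $(r-1)/n$ and
$\sigma_1$. Then use Theorem \ref{T-mean}\,(i) as in \eqref{3-4} and \eqref{4-7}.
\end{proof}

\begin{example}
Consider the function of type $G_2$,
\[
\zeta_W(s)=120^s\sum_{j,k\geq1}\{jk(j+k)(j+2k)(j+3k)(2j+3k)\}^{-s}.
\]
It has $(3/\pi+o(1))T\log T$ non-trivial zeros with $0<\gamma\leq T$. All but
$O(T)$ of them lie within $\eps$ of the line $\sigma=1/6$. Every substrip of
$1/6<\sigma<1/3$ contains $\gg T$ of them.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The number of representations of bounded dimension}\label{sec-6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Lastly we treat the analogue of the divisor problem. Put
$R(x)=\sum_{l\leq x}\varrho(l)$ and
\[
\mathcal E(x)=R(x)-\sum_{s_0>0}\operatorname*{Res}_{s=s_0}\frac{\zeta_W(s)x^s}{s},
\]
the sum being over the positive poles. Let $\vartheta(\g)$ be the infimum of the
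$\vartheta>0$ for which $\int_1^\infty\mathcal E(x)^2x^{-2\vartheta-1}dx$
converges.

\begin{theorem}\label{T-div}
Let $r\geq2$. For every $\eps>0$ we have
$\mathcal E(x)\ll x^{r(r-1)/(n(r+1))+\eps}$. Moreover
$\vartheta(\g)\geq(r-1)/(2n)$, with equality when $r=2$ or $3$.
\end{theorem}

\begin{proof}
For the first assertion we use the classical smoothing argument of lattice point
theory (compare Hlawka \cite{Hl}). Fix a smooth $g\geq0$ supported in $[-1,1]$
with integral $1$, and put $\hat g(z)=\int g(v)e^{zv}dv$. For $0<\delta\leq1$ let
\[
R_\delta(x)=\int R(xe^{\delta v})g(v)\,dv
=\frac1{2\pi i}\int_{(2)}\zeta_W(s)\hat g(\delta s)x^s\frac{ds}s .
\]
Then $R_\delta(xe^{-\delta})\leq R(x)\leq R_\delta(xe^\delta)$. Move the path to
$\sigma=\eps$, to the left of all positive poles. The residues differ from those
in the definition of $\mathcal E(x)$ by $O(\delta x^{r/n+\eps})$, also when $x$ is
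replaced by $xe^{\pm\delta}$.

On a range $T\leq t\leq2T$ we insert \eqref{2-4} and \eqref{2-3}. Each $M$ gives
$O(V^*)$ integrals, with phase $t\log x+t\phi^*(k)-nt\log(t/2\pi)$, whose second
derivative is $-n/t$. The amplitudes have maximum and total variation
$O(x^\eps VT^{-r/2-1}(1+\delta T)^{-r})$. By the second derivative test
\cite[Lemma 4.4]{Ti}, the range contributes
\[
\ll x^\eps T^{(r-1)/2}(1+\delta T)^{-r}\log^r2T .
\]
We take $\delta=x^{-2r/(n(r+1))}$ and sum over $T=1,2,4,\dots$. This gives
$\mathcal E(x)\ll x^{2\eps}(\delta x^{r/n}+\delta^{-(r-1)/2})$, which proves the
first assertion.

Next, $G(s)=\int_1^\infty\mathcal E(x)x^{-s-1}dx$ is $\zeta_W(s)/s$ minus its
principal parts at the positive poles. It continues holomorphically to
$\sigma>0$, and equals $(\zeta_W(s)+O(1))/s$ for $|t|\geq1$. By the Paley--Wiener
theorem, the integral defining $\vartheta(\g)$ converges if and only if
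$\int|G(\sigma+it)|^2dt$ is bounded for $\sigma>\vartheta$. By the lower bound in
Theorem \ref{T-mean}\,(iii), the latter integral diverges for
$0<\sigma<(r-1)/(2n)$.

Apart from the factor $E(V_0)$, the right-hand side of \eqref{4-5} is largest when
$V$ is of size $1$, $T^{r/2}$ or $T^r$. Hence, uniformly for $0\leq\sigma\leq2$,
\[
\|\zeta_W(\sigma+it)\|_T^2\ll T^\eps(1+T^{r-1-n\sigma}+T^{r-2n\sigma}).
\]
If $r\leq3$ and $\sigma\geq\vartheta>(r-1)/(2n)$, this is $O(T^{1-\eta})$ for some
$\eta>0$. The required boundedness follows, the range $\sigma\geq2$ being trivial.
\end{proof}

\begin{example}
For $A_2$, Bridges, Bringmann and Franke \cite{BBF} proved
$\mathcal E(x)\ll x^{1/3}$ and asked whether this can be improved. Theorem
\ref{T-div} gives $\mathcal E(x)\ll x^{2/9+\eps}$, and the exact exponent in mean
square is $1/6$. For $G_2$, the positive poles are $1/3$ and $1/5$, and both are
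simple (\cite[Theorem 3.1]{KMT4} and \cite{Au2}). We obtain
\[
R(x)=c_1x^{1/3}+c_2x^{1/5}+O(x^{1/9+\eps}),
\]
and the exact exponent in mean square is $1/12$.
\end{example}

\end{document}
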